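\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{fact}[equation]{Fact}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\eps}{\varepsilon}

\title{Logarithmic turning points and solutions of differential equations}
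\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\M$ be a meromorphic connection on a complex manifold, with poles along a normal crossing divisor $D$. We prove that the local Euler characteristics of $\Sol\M$ and $\Sol\End\M$ detect exactly the points at which $\M$ acquires good formal structure after a toric modification. For smooth $D$ this is a theorem of Teyssier, which we sharpen to a criterion involving the dimensions of only two stalks. We show that at a crossing point the two complexes cannot detect good formal structure itself. The main step is a purity theorem for the turning points that no toric modification removes.
\end{abstract}
\maketitle

This paper asks how much of the formal structure of a linear differential system can be read from its holomorphic solutions. Take an integrable system $\M$
$$
\frac{\partial Y}{\partial x_i}=\Omega_iY,\qquad i=1,\dots,n,
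$$
on a neighbourhood $X$ of the origin $P$ of $\CC^n$, whose coefficients are meromorphic with poles along $D=\{x_1\cdots x_l=0\}$.

On the formal side, $\M$ is called \emph{good} at $P$ if, formally and after ramification, it is a sum of regular systems twisted by exponentials whose exponents are in a suitable monomial position (see \ref{setup}). The other points of $D$ are the \emph{turning points}. On the analytic side, $\M$ has a solution complex $\Sol\M=R\mathcal{H}om_{\mathcal{D}_X}(\M,\cO_X)$. We denote by $\chi(\M)$ its local Euler characteristic $Q\mapsto\sum_k(-1)^k\dim(\cH^k\Sol\M)_Q$. Teyssier \cite[Th.~1]{Tey} related the two sides when $\M$ is algebraic and $D$ is \emph{smooth}. In that case, $\M$ is good at $P$ if and only if $(\Sol\M)_{|D}$ and $(\Sol\End\M)_{|D}$ are local systems near $P$.

Goodness is defined along any normal crossing divisor, and crossings appear as soon as one compactifies or blows up. To extend the theorem to this whole range, we need a variant of goodness. A regular fan subdividing $\RR^l_{\geq0}$ defines a \emph{toric modification} $\pi:X'\to X$. Sequences of blow-ups of intersections of boundary components are examples. We say that $\M$ is \emph{log good} at $P$ if, for some toric modification, $\pi^+\M$ is good at every point above $P$. At a smooth point of $D$ the only toric modification is the identity, so log good means good.

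Write $D^{\sm}$ and $D^{\sing}$ for the smooth and singular loci of $D$. Let $D_1,\dots,D_l$ be the branches of $D$ at $P$, put $D_I=\bigcap_{i\in I}D_i$, and let $\irr_i$ denote generic irregularity along $D_i$. Our main result is the following.

\begin{theorem}\label{main}
Let $X$ be a complex manifold, $D$ a normal crossing divisor in $X$, and $\M$ a meromorphic connection with poles along $D$. For $P\in D$, the following conditions are equivalent.
\begin{enumerate}
\item $\M$ is log good at $P$.
\item Near $P$, the restrictions of $\Sol\M$ and $\Sol\End\M$ to $D^{\sm}$ are local systems placed in degree $1$, and $\chi(\M)$ and $\chi(\End\M)$ vanish on $D^{\sing}$.
\item Near $P$, the characteristic cycles of $\N=\M$ and of $\N=\End\M$ are
$$
\sum_{I\subset\{1,\dots,l\}}\Big(\rk\N+\sum_{i\in I}\irr_i\N\Big)\,[T^*_{D_I}X].
$$
\item Near $P$, and away from a closed analytic subset of codimension at least $3$ in $X$, the functions $\chi(\M)$ and $\chi(\End\M)$ are locally constant on $D^{\sm}$ and vanish on $D^{\sing}$.
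\end{enumerate}
\end{theorem}

For smooth $D$, the equivalence of (1) and (2) is Teyssier's theorem. Its hypothesis concerns all cohomology sheaves on a whole neighbourhood of $P$. We show that one stalk of $\cH^1$ is enough. After one blow-up, this also decides goodness at crossing points.

\begin{theorem}\label{pointwise}
Let $X,D,\M,P$ be as in Theorem \ref{main}.
\begin{enumerate}
\item Suppose that $D$ is smooth at $P$. Then
$$
\dim(\cH^1\Sol\N)_P\leq\irr_1\N\qquad\text{for }\N=\M,\ \End\M,
$$
and $\M$ is good at $P$ if and only if both inequalities are equalities.
\item In general, let $\varpi$ be the blow-up of $D_1\cap\dots\cap D_l$, and let $P'$ be any smooth point of $\varpi^{-1}(D)$ above $P$. Then
$$
\dim(\cH^1\Sol\varpi^+\N)_{P'}\leq\irr_1\N+\dots+\irr_l\N\qquad\text{for }\N=\M,\ \End\M,
$$
and $\M$ is good at $P$ if and only if both inequalities are equalities.
\end{enumerate}
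\end{theorem}

One might hope that a finer condition on $\Sol\M$ and $\Sol\End\M$ would characterize goodness at crossing points without any blow-up. No such condition exists.

\begin{theorem}\label{example}
There are connections $\M$ and $\M'$ on $\CC^2$ with poles along the coordinate axes such that $\Sol\M\simeq\Sol\M'$ and $\Sol\End\M\simeq\Sol\End\M'$ on $\CC^2$, while $\M$ is good at the origin and $\M'$ is not.
\end{theorem}

Let us compare these statements with earlier work. Algebraic criteria for goodness are due to Andr\'e \cite[3.4.1]{And} and Kedlaya \cite[4.4.2]{Ked1}. The characteristic cycle of a good connection is known \cite{HT,KT}. For projective surfaces, Hu and Teyssier \cite{HT} computed the characteristic cycle of an arbitrary connection from its irregularity $b$-divisor. They observed that it only sees turning points lying on the smooth part of the successive total transforms of $D$. Their formula is the closest antecedent of Theorem \ref{main}, and for such surfaces it contains the substance of it. The new difficulty lies in dimension at least $3$, where Theorem \ref{main} rests on the following purity phenomenon.

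\begin{theorem}\label{purity}
The set of points of $D$ at which $\M$ is not log good is a closed analytic subset of $X$, either empty or of pure codimension $2$.
\end{theorem}

For the ordinary turning locus, purity is due to Andr\'e \cite[3.4.3]{And} and Kedlaya \cite{Ked3}. Theorem \ref{purity} does not follow formally from their results. Indeed, a toric modification may contract a divisor to a point, and a hypersurface of turning points in that divisor has codimension $2$ upstairs.

We exclude such hypersurfaces as follows. Along each toric divisor, the differences of irregular values have leading terms which are algebraic functions on a torus. We have to show that these are monomials. If some are not, we choose one of largest pole order, along a divisor which is extremal for this property. An argument with Newton polytopes shows that this leading term is homogeneous for a further one-parameter subgroup. It therefore persists along nearby divisors in two opposite directions, which contradicts extremality.

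The proofs use Kedlaya's convexity theorem and numerical criterion \cite{Ked1} throughout, as well as the idea, from \cite{And,Ked3}, of locating turning points by the zeros of leading coefficients. They use neither moduli of Stokes torsors nor the resolution of turning points of Kedlaya and Mochizuki \cite{Ked2,Moc}.

Section \ref{sec1} collects what we need on irregular values. Section \ref{sec2} proves Theorem \ref{pointwise}. Section \ref{sec3} contains the extremal argument. Section \ref{sec4} deduces Theorems \ref{main} and \ref{purity}, and Section \ref{sec5} proves Theorem \ref{example}.

\section{Irregular values along monomial valuations}\label{sec1}

\subsection{Geometric setup}\label{setup}
A meromorphic connection is a coherent $\cO_X(*D)$-module with a flat connection. Our statements are local. We therefore take for $X$ a polydisc centred at $P=0$ in $\CC^n$, with $D_i=\{x_i=0\}$ for $i\leq l$. We take $X$ small enough that the connections considered come from finitely presented modules over $\cO(X)[1/x_1\cdots x_l]$.

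As in \cite{Sab00,Ked1}, $\M$ is good at $P$ if, for some $d\geq1$, there is a decomposition
$$
\widehat{\cO}_{X,P}[x_1^{-1/d},\dots,x_l^{-1/d}]\otimes\M_P\simeq\bigoplus_a\E^a\otimes\mathcal{R}_a
$$
with the following properties. The $\mathcal{R}_a$ are regular. Each non-zero element among the $a$ and the $a-b$ has the form $x^{-\ell}u$, where $\ell\in\QQ^l_{\geq0}\setminus\{0\}$ and $u$ is a unit of $\widehat{\cO}_{X,P}[x_1^{1/d},\dots,x_l^{1/d}]$.

Goodness is preserved by pull-back whenever the inverse image of $D$ is a normal crossing divisor. Moreover, $\M$ is good if and only if $\M\oplus\cO_X(*D)$ is. Toric modifications do not change when the $x_i$ are multiplied by units, so log goodness is independent of coordinates.

\subsection{Recollections}
We use the following known results.

\begin{fact}[{\cite[5.1.4]{Ked2}}]\label{open}
The turning locus is a closed analytic subset of $D$, nowhere dense in $D$.
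\end{fact}

Since toric modifications are proper, log goodness is also an open condition.

\begin{fact}[\cite{Meb90,Meb04}]\label{meb}
Let $\N$ be a meromorphic connection with poles along $D$.
\begin{enumerate}
\item The complex $(\Sol\N)_{|D}[n]$ is perverse.
\item For $Q\in D$, we have $(\cH^1\Sol\N)_Q=\Hom_{\mathcal{D}_{X,Q}}(\N_Q,\cO_{\widehat D,Q}/\cO_{X,Q})$, where $\cO_{\widehat D}$ is the completion of $\cO_X$ along $D$.
\item If $\pi$ is a proper modification with smooth source which is an isomorphism above $X\setminus D$, then $\Sol\N\simeq R\pi_*\Sol\pi^+\N$.
\end{enumerate}
\end{fact}

The next fact follows from the local index formula and the effectivity of the characteristic cycle of a perverse sheaf \cite{Kas,KS}.

\begin{fact}\label{perv}
Let $E$ be a connected complex manifold. Let $\mathcal{F}$ be a complex on $E$ of generic rank $r$ such that $\mathcal{F}[\dim E+1]$ is perverse. If the local Euler characteristic of $\mathcal{F}$ is constant, then $\mathcal{F}$ is a local system placed in degree $1$. In general, for $Q$ outside a closed analytic subset of codimension at least $2$, we have $\chi(\mathcal{F}_Q)\geq-r$, with equality if and only if $\mathcal{F}$ is a local system near $Q$.
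\end{fact}

The following computation is also known \cite{HT,KT}. We recall the argument because $\End\M$ need not be good when $\M$ is.

\begin{lemma}\label{goodcase}
Suppose that $\M$ is good along $D$, and let $\N$ be $\M$ or $\End\M$. Then $\chi(\N)=0$ on $D^{\sing}$. On $D_i\cap D^{\sm}$, the complex $\Sol\N$ is a local system of rank $\irr_i\N$ placed in degree $1$.
\end{lemma}
\begin{proof}
Let $p$ be the real blow-up of the components of $D$. Then $(\Sol\N)_{|D}$ is the direct image of the rapid decay complex $\DR^{<D}\N^\vee$ on $p^{-1}(D)$ \cite{Sab17}. The formal decomposition of $\M$, and hence that of $\N$, lifts locally on $p^{-1}(D)$ \cite[Ch.~12]{Sab13}. By \cite[Prop.~1]{Hien}, the rapid decay complex is then a sheaf. Locally, it is the sum, over the irregular values $a$ of $\N$ counted with multiplicity, of the extensions by zero of the constant sheaves on the open sets where $e^a$ decays rapidly.

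Above a point lying on $k$ branches, and after ramification, such an open set cuts the torus $(S^1)^k$ either in the empty set or in the bands $\cos(\langle\ell,\vartheta\rangle-\vartheta_0)<0$. For $k\geq2$, these bands have compactly supported Euler characteristic $0$. For $k=1$ they are arcs, and counting them gives $\chi(\N)=-\irr_i\N$. Facts \ref{meb} and \ref{perv} finish the proof.
\end{proof}

\subsection{Slopes}
Let $w\in\QQ^n_{\geq0}$ be non-zero. Let $I=\{i:w_i>0\}$ be its \emph{support}, and let $J$ be the complement of $I$. Let $X_J$ be the polydisc in the variables $x_J$, and $K_J$ its field of meromorphic functions. Put $G_I=K_J(x_I)$. Fix an algebraic closure $\overline G_I$, with compatible monomials $x^m$ for $m\in\QQ^n$.

For $\xi\in\QQ^n$, the derivation $\theta_\xi=\sum\xi_ix_i\partial_{x_i}$ acts on $\overline G_I$. We say that $f$ is \emph{$\xi$-homogeneous of weight $c$} if $\theta_\xi f=cf$. Let $\kappa_w\subset G_I$ be the field of elements of $w$-weight $0$. Let $t$ be a Laurent monomial in $x_I$ of least positive $w$-weight. Then $G_I=\kappa_w(t)$, and the completion of $\Frac\cO(X)$ for the monomial valuation $v_w$ is $\kappa_w(\!(t)\!)$. On this field, $\theta_w$ is a multiple of $t\partial_t$.

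The Levelt--Turrittin theorem over $\kappa_w(\!(t)\!)$ attaches to a connection $\N$ a multiset $A_w(\N)$ of $\rk\N$ \emph{irregular values} in $\overline G_I$. It is stable under $\Gal(\overline G_I/G_I)$. Each irregular value is a finite sum of $w$-homogeneous elements of negative weights. For such a sum $a\neq0$, let $\ini(a)$ be the component of lowest weight, and let $-\ord a$ be that weight. Put $\ord0=0$.

The numbers $\ord a$, for $a\in A_w(\N)$, are the \emph{slopes} of $\N$ at $w$. Let $F_k(\N,w)$ be the sum of the $k$ largest slopes, and $F(\N,w)$ the sum of all of them. Thus $F(\N,e_i)$ equals $\irr_i\N$ for $i\leq l$, and $0$ for $i>l$. For a coordinate system centred at another point $Q$, we write $F^Q_k$ and $F^Q$.

\begin{lemma}\label{invariance}
Let $\varphi:X'\to X$ be a generically \'etale map from another polydisc, not necessarily preserving the origins. Let $w'$ be a weight on $X'$ with $\theta_{w'}\circ\varphi^*=\varphi^*\circ\theta_w$. Then $A_{w'}(\varphi^+\N)$ is the image of $A_w(\N)$.
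\end{lemma}
\begin{proof}
The map $\varphi^*$ preserves homogeneity and weights. Hence $\kappa_{w'}(\!(t')\!)$ is obtained from $\kappa_w(\!(t)\!)$ by extension of constants and ramification. These operations preserve the Levelt--Turrittin decomposition.
\end{proof}

Here are the two theorems of Kedlaya on which we rely, applied to formal completions at the origin.

\begin{fact}[{\cite[3.2.2, 4.4.2]{Ked1}}]\label{kedlaya}
The functions $F_k(\N,\cdot)$ extend to continuous convex functions on $\RR^n_{\geq0}$, which are linear on the cones of a finite rational subdivision. The connection $\M$ is good at $0$ if and only if $F(\M,\cdot)$ and $F(\End\M,\cdot)$ are linear.
\end{fact}

Convexity gives
\begin{equation}\label{convex}
F_k(\N,w)\leq\sum_iw_iF_k(\N,e_i).
\end{equation}
If equality holds at one $w$ whose coordinates are all positive, then $F_k(\N,\cdot)$ is linear.

\subsection{Leading terms}\label{corners}
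For $c>0$, let $\Lambda_{w,c}$ be the multiset of the $\ini(a-b)$, where $a,b\in A_w(\M)$ and $\ord(a-b)=c$. Its elements are the \emph{leading terms of level $c$ at $w$}. The levels are the positive slopes of $\End\M$.

We compare leading terms at different weights at the fixed points of a toric modification, as in \cite{Sab00,Ked1}. A regular fan $\Sigma$ subdividing $\RR^n_{\geq0}$ is \emph{adapted} if $F(\M,\cdot)$ and $F(\End\M,\cdot)$ are linear on its cones. Adapted fans exist by Fact \ref{kedlaya}. A maximal cone $\sigma$ of $\Sigma$ gives a chart whose coordinates $y_1,\dots,y_n$ are Laurent monomials in $x$. We call the origin of this chart a \emph{corner}. By Lemma \ref{invariance} and Fact \ref{kedlaya}, the pull-back of $\M$ is good at each corner.

Let $A_\sigma$ be the multiset of irregular values at this corner. It lies in
$$
R_\sigma=\bigcup_d\CC[\![y_1^{1/d},\dots,y_n^{1/d}]\!][1/y_1\cdots y_n].
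$$
Each non-zero difference has the form $a-b=x^{-\ell}u$, where $\ell\in\QQ^n\setminus\{0\}$ is non-negative on $\sigma$ and $u$ is an invertible power series.

Let $w\in\sigma$ be rational with support $I$. The valuation $v_w$ and the lowest weight component $\ini_w$ are defined on $R_\sigma$. The series $\ini_wu$ is obtained from $u$ by setting to zero the $y_k$ of positive weight. Embed $\overline G_I$ in an algebraic closure of $\Frac R_\sigma$, compatibly with $G_I$ and the $x^m$. By uniqueness of the Levelt--Turrittin decomposition, $A_w(\M)$ consists of the negative weight parts of the elements of $A_\sigma$. Hence
\begin{equation}\label{lambda}
\Lambda_{w,c}=\{\,x^{-\ell}\ini_wu\ :\ a,b\in A_\sigma,\ a-b=x^{-\ell}u,\ \langle\ell,w\rangle=c\,\}.
\end{equation}

\begin{lemma}\label{special}
Let $\delta_1,\dots,\delta_k$ be the leading terms at $w$ of all levels, and let $\xi\in\QQ^n_{\geq0}$. Let $\eps>0$ be rational and small. Let $v$ be any extension to $\overline G_I$ of the restriction of $v_{w+\eps\xi}$ to $G_I$. Then the numbers $-v(\delta_j)$ form a submultiset of the slopes of $\End\M$ at $w+\eps\xi$.
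\end{lemma}
\begin{proof}
By Galois stability, the multiset of the $v(\delta_j)$ does not depend on the extension. Choose $\sigma$ containing $w+\eps\xi$ for all small $\eps\geq0$. In \eqref{lambda}, both $u$ and $\ini_wu$ are invertible power series. So $x^{-\ell}\ini_wu$ and $a-b$ have the same valuation at $w+\eps\xi$.
\end{proof}

\section{A pointwise criterion for goodness}\label{sec2}

\subsection{Divergent solutions and blow-up}
The injection in the next proof is a linear relative of Teyssier's injectivity theorem for restriction to a curve \cite{Tey}. It comes from the classical fact that a divergent series remains divergent after a blow-up.

\begin{lemma}\label{injection}
Suppose that $D=\{x_1=0\}$. Then every connection $\N$ with poles along $D$ satisfies
$$
\dim(\cH^1\Sol\N)_0\leq F(\N,(1,\dots,1)).
$$
\end{lemma}
\begin{proof}
Put $\pi(t,z_2,\dots,z_n)=(t,tz_2,\dots,tz_n)$ and $E=\{t=0\}$. Choose $Q=(0,z^0)\in E$ at which $\pi^+\N$ is good. By Lemmas \ref{goodcase} and \ref{invariance}, the space $(\cH^1\Sol\pi^+\N)_Q$ has dimension $F(\N,(1,\dots,1))$.

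We claim that $\pi^*:\cO_{\widehat D,0}/\cO_0\to\cO_{\widehat E,Q}/\cO_Q$ is injective. Write $f\in\cO_{\widehat D,0}\subset\CC[\![x]\!]$ as a sum of homogeneous polynomials $f_k$ of degree $k$, so that $\pi^*f=\sum t^kf_k(1,z)$. Suppose that this series converges near $Q$. Then $|f_k(1,z)|\leq C^{k+1}$ on a fixed polydisc around $z^0$. Cauchy's inequalities bound the coefficients of $f_k(1,z)$, as a polynomial in $z-z^0$, by $C_1^{k+1}$. Its degree is at most $k$, so the coefficients of $f_k$ are bounded by $C_2^{k+1}$. Hence $f$ converges, which proves the claim.

A $\mathcal{D}$-linear map $\phi:\N_0\to\cO_{\widehat D,0}/\cO_0$ induces the $\mathcal{D}$-linear map $g\otimes m\mapsto g\,\pi^*\phi(m)$ from $(\pi^+\N)_Q$ to $\cO_{\widehat E,Q}/\cO_Q$. By the claim and Fact \ref{meb}, this embeds $(\cH^1\Sol\N)_0$ in $(\cH^1\Sol\pi^+\N)_Q$.
\end{proof}

\subsection{Proof of Theorem \ref{pointwise}}
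For (1), Lemma \ref{injection} and \eqref{convex} give
$$
\dim(\cH^1\Sol\N)_0\leq F(\N,(1,\dots,1))\leq\irr_1\N.
$$
If the outer terms are equal, then $F(\N,\cdot)$ is linear. If this holds for both $\M$ and $\End\M$, then $\M$ is good at $0$ by Fact \ref{kedlaya}. The converse follows from Fact \ref{open} and Lemma \ref{goodcase}.

For (2), choose coordinates $z$ at $P'$ with
$$
x_1=z_1,\qquad x_i=z_1(c_i+z_i)\quad(2\leq i\leq l),\qquad x_j=z_j\quad(j>l),
$$
where $c_i\neq0$. By Lemma \ref{invariance}, the irregularity of $\varpi^+\N$ along $z_1=0$ is $F(\N,e_1+\dots+e_l)$. This is at most $\sum\irr_i\N$ by \eqref{convex}. So the inequalities follow from (1), and they are equalities if $\M$ is good at $P$.

Conversely, suppose that they are equalities. Then $F^{P'}(\varpi^+\N,e_1)=\sum\irr_i\N$, and $\varpi^+\M$ is good at $P'$ by (1). Thus $F^{P'}(\varpi^+\N,\cdot)$ is linear, and Lemma \ref{invariance} gives
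$$
F(\N,(1,\dots,1))=F^{P'}(\varpi^+\N,e_1+e_{l+1}+\dots+e_n)=\sum_i\irr_i\N.
$$
Hence $F(\N,\cdot)$ is linear for both choices of $\N$, and $\M$ is good at $P$. \qed

\section{Reduction of Theorem \ref{main} to codimension two}\label{sec3}

\subsection{Statement and notations}
The goal of this section is the following proposition.

\begin{proposition}\label{key}
In the setting of \ref{setup}, suppose that
\begin{enumerate}
\item[(H1)] $\M$ is good on $D^{\sm}\setminus Z$, where $Z\subset X$ is closed analytic of codimension at least $3$;
\item[(H2)] for all $i<j\leq l$, $\M$ is log good at some point of $D_i\cap D_j$.
\end{enumerate}
Then $\M$ is log good at $0$.
\end{proposition}

We assume (H1) and (H2) throughout the section. We replace $\M$ by $\M\oplus\cO_X(*D)$, so that $\M$ is a direct summand of $\End\M$. A sum of convex homogeneous functions is linear only if each of them is. So goodness of $\M$, or of a pull-back of $\M$, is now equivalent to linearity of $F$ for the endomorphism connection alone.

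Fix an adapted fan $\Sigma$, and put $\Delta=\{w\in\QQ^n_{\geq0}:\sum w_i=1\}$. A \emph{vertex} is a point of $\Delta$ on a ray of $\Sigma$.

A leading term at a weight of support $I$ is \emph{monomial} if it equals $x^{-\ell}g$, where $\ell\in\QQ^l\times\{0\}$ and $g$ is a nowhere vanishing holomorphic function on a Kummer cover of $X_J$, ramified only along the $x_j=0$ with $j\leq l$. This property is Galois invariant. We will show that all leading terms are monomial.

Let $\rho\in\Delta$ have support $I$. Complete $t$ to a basis $t,s_1,\dots,s_{|I|-1}$ of the group of Laurent monomials in $x_I$, with the $s_k$ of $\rho$-weight $0$. The map $\pi_\rho:(t,s,x_J)\mapsto x$ sends a neighbourhood of
$$
E_\rho=\{0\}\times(\CC^*)^{|I|-1}\times X_J
$$
to $X$. Let $E_\rho^\circ\subset E_\rho$ be the open set where $x_j\neq0$ for all $j\in J$ with $j\leq l$. Near $E^\circ_\rho$, the poles of $\pi_\rho^+\M$ lie in $t=0$.

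Write each $\delta\in\Lambda_{\rho,c}$ as $t^{-c/v_\rho(t)}\bar\delta$, with $\bar\delta$ algebraic over $\kappa_\rho=K_J(s)$. By Galois stability, the polynomial
$$
q_{\rho,c}(\lambda)=\prod_{\delta\in\Lambda_{\rho,c}}(\lambda-\bar\delta)
$$
has coefficients in $K_J(s)$. These are meromorphic functions on $E_\rho$.

\subsection{Weights of small support}

\begin{lemma}\label{small}
Let $\rho\in\Delta$ have support $I$, and let $\delta\in\Lambda_{\rho,c}$. If $|I|=1$, then $\delta$ is monomial. If $|I|=2$, then $\delta$ is $\xi$-homogeneous for every $\xi\in\QQ^I$.
\end{lemma}
\begin{proof}
Suppose that $\pi_\rho^+\M$ is good at $Q\in E^\circ_\rho$. By uniqueness of the Levelt--Turrittin decomposition, the roots of $q_{\rho,c}$ are leading coefficients of differences of irregular values at $Q$. So they are units of $\widehat\cO_{E_\rho,Q}$. They are algebraic over $\cO_{E_\rho,Q}$, hence convergent. Thus, on the good locus in $E^\circ_\rho$, the roots of $q_{\rho,c}$ are nowhere vanishing multivalued holomorphic functions with finite monodromy.

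Let $I=\{i\}$. Then $i\leq l$, since there is a positive slope, and $E^\circ_\rho=D_i\cap D^{\sm}$. The set $Z\cap E^\circ_\rho$ has codimension at least $2$ in $E^\circ_\rho$. By (H1), the roots therefore become single-valued on a Kummer cover. By Hartogs' theorem, they extend across the inverse image of $Z$ without zeros. They are meromorphic on the whole Kummer cover of $X_J$, because the coefficients of $q_{\rho,c}$ are. Their divisors are supported on the $x_j=0$ with $j\leq l$. So $\delta$ is monomial.

Let $|I|=2$. There is a ball $U\subset X_J$ such that $\CC^*\times U$ lies in $E^\circ_\rho$ and $\pi^+_\rho\M$ is good along it. If $I\subset\{1,\dots,l\}$, this follows from (H2) and openness, after refining the fan so that it contains the ray through $\rho$. Otherwise, a general point of $\{x_I=0\}$ lies outside $D$ or in $D^{\sm}\setminus Z$, and it follows from (H1).

For some $d$, the roots are then nowhere vanishing holomorphic functions of $(s^{1/d},x_J)\in\CC^*\times U$. For general $x_J$ they are algebraic in $s$, so each is a constant times a power of $s^{1/d}$. The exponent is a winding number, and is independent of $x_J$. Hence $\delta$ is an eigenvector of both $s\partial_s$ and $t\partial_t$.
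\end{proof}

\subsection{An extremal leading term}
For a support $I$, put $W_I=\{\xi\in\QQ^I:\sum\xi_i=0\}$.

\begin{lemma}\label{extremal}
Suppose that some leading term is not monomial. Then there are a vertex $\rho$, with support $I$, a level $c>0$ and an element $\delta\in\Lambda_{\rho,c}$ such that
\begin{enumerate}
\item[(a)] for all $w\in\Delta$ and $c'>c$, the elements of $\Lambda_{w,c'}$ are monomial;
\item[(b)] $\delta$ is not $\xi$-homogeneous for any non-zero $\xi\in W_I$;
\item[(c)] $|I|\geq3$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call $(w,c)\in\Delta\times\QQ_{>0}$ \emph{critical} if $\Lambda_{w,c}$ contains an element which is not monomial. For such a pair, choose a maximal cone $\sigma$ containing $w$. By \eqref{lambda}, there are $a,b\in A_\sigma$ such that $a-b=x^{-\ell}u$, $\langle\ell,w\rangle=c$, and $\ini_w(a-b)$ is not monomial.

Write $w$ as a convex combination, with positive coefficients, of vertices $\rho_1,\dots,\rho_k$ lying in $\sigma$. We have
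\begin{equation}\label{compose}
\ini_w(a-b)=\ini_w\ini_{\rho_i}(a-b).
\end{equation}
The operation $\ini_w$ takes a monomial term $x^{-m}g$ at $\rho_i$ to a monomial term at $w$, since it restricts $g$ to a coordinate subspace. So $(\rho_i,\langle\ell,\rho_i\rangle)$ is critical whenever $\langle\ell,\rho_i\rangle>0$. Either one of the $\langle\ell,\rho_i\rangle$ exceeds $c$, or they all equal $c$. In the second case, $\|\rho_i\|\geq\|w\|$ for some $i$, where $\|\cdot\|$ is the Euclidean norm.

There are finitely many vertices, each with finitely many levels. Hence the function $(w,c)\mapsto(c,\|w\|)$ on critical pairs attains its lexicographic maximum at a pair $(\rho,c)$ with $\rho$ a vertex. This gives (a). Let $\delta\in\Lambda_{\rho,c}$ be an element which is not monomial.

Suppose that $\theta_\xi\delta=-\eta\delta$ for some non-zero $\xi\in W_I$. Let $\eps\neq0$ be a small rational number of either sign, and put $w=\rho+\eps\xi$. Then $w\in\Delta$ has support $I$, and $\rho$ lies on a ray of the smallest cone of $\Sigma$ containing $w$. Choose a maximal cone $\sigma$ containing $w$, and write $\delta=\ini_\rho(a-b)$ with $a,b\in A_\sigma$. Since $\delta$ is $w$-homogeneous, \eqref{compose} gives $\ini_w(a-b)=\delta$. So $(\rho+\eps\xi,c+\eps\eta)$ is critical for both signs of $\eps$. The maximality of $c$ forces $\eta=0$. The strict convexity of $\|\cdot\|^2$ then contradicts the maximality of $\|\rho\|$. This proves (b).

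Finally, (c) follows from (b) and Lemma \ref{small}.
\end{proof}

\subsection{Integrality}

\begin{lemma}\label{integral}
Let $\rho\in\Delta$ have support $I$, and let $c>0$. Suppose that the leading terms at $\rho$ of level greater than $c$ are monomial. Then the elements of $\Lambda_{\rho,c}$ are integral over $K_J[x_I^{\pm1}]$.
\end{lemma}
\begin{proof}
Let $T\subset E^\circ_\rho$ be an irreducible hypersurface, and let $Q$ be a smooth point of $T$. Take coordinates $t,z_2,\dots,z_n$ at $Q$, where the $z_j$ are functions of $(s,x_J)$ and $T=\{t=z_2=0\}$. Put $w=v_\rho(t)e_1$. By Lemma \ref{invariance}, the leading terms of $\pi_\rho^+\M$ at $w$ are those of $\M$ at $\rho$.

Apply Lemma \ref{special} with $\xi=e_2$. The valuation $v$ of that lemma restricts to $\eps\ord_T$ on $\kappa_\rho$. Let $k$ be the number of leading terms of level greater than $c$. These terms are monomial, so they satisfy $v(\bar\delta)=0$. Put $\N=\End\pi_\rho^+\M$. For $\delta\in\Lambda_{\rho,c}$, we obtain
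$$
F^Q_{k+1}(\N,w)-v(\bar\delta)\leq F^Q_{k+1}(\N,w+\eps e_2)\leq F^Q_{k+1}(\N,w).
$$
The second inequality is \eqref{convex}, because $\N$ has no pole along $z_2=0$. Hence $v(\bar\delta)\geq0$ for every root of $q_{\rho,c}$.

The coefficients of $q_{\rho,c}$ therefore have no pole along any $T$, and are holomorphic on $E^\circ_\rho$. They lie in $K_J(s)$, so they lie in $K_J[s^{\pm1}]$. The lemma follows.
\end{proof}

\subsection{An extra homogeneity}

\begin{lemma}\label{homogeneous}
Let $\rho$ be a vertex whose support $I$ has at least $3$ elements. Let $c>0$ satisfy condition \textup{(a)} of Lemma \ref{extremal}. Then each $\delta\in\Lambda_{\rho,c}$ is $\xi$-homogeneous for some non-zero $\xi\in W_I$.
\end{lemma}
\begin{proof}
Let $K'_J$ be the field obtained from $K_J$ by adjoining all roots of the $x_j$, $j\in J$. Put $B=\bigcup_dK_J'[x_I^{\pm1/d}]$. This ring is integrally closed, and it contains the monomial leading terms at $\rho$. Put $\Gamma=\Gal(\overline G_I/\Frac B)$.

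The condition $\ord(a-b)\leq c$ is an equivalence relation on $A_\rho(\M)$. We claim that $\Gamma$ stabilizes each class. Otherwise, $\ord(a-\gamma a)>c$ for some $a\in A_\rho(\M)$ and $\gamma\in\Gamma$. Then $\mu=\ini(a-\gamma a)$ is monomial by (a), so it is fixed by $\gamma$. Choose $e\geq1$ with $\gamma^ea=a$. In the identity
$$
0=\sum_{j=0}^{e-1}\gamma^j(a-\gamma a),
$$
the right-hand side has lowest weight component $e\mu\neq0$. This contradiction proves the claim.

Let $C$ be the class containing two irregular values whose difference has leading term $\delta$. Let $\Lambda_C$ be the multiset of the $\ini(a-b)$ with $a,b\in C$ and $\ord(a-b)=c$. By the claim and Lemma \ref{integral},
$$
\prod_{\delta'\in\Lambda_C}(\lambda-\delta')=\lambda^r+q_1\lambda^{r-1}+\dots+q_r\qquad\text{with }q_j\in B.
$$
Let $\Pi\subset\RR^I$ be the convex hull of the points $\ell/j$ such that $x_I^{-\ell}$ occurs in $q_j$. It is a non-empty rational polytope in the affine hyperplane $H=\{\langle\cdot,\rho\rangle=c\}$. Since $\QQ^I=W_I\oplus\QQ\rho$, the rational linear forms on the direction of $H$ are given by the elements of $W_I$.

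Suppose that $\Pi$ has empty interior in $H$. Then some non-zero $\xi\in W_I$ takes a constant value $\eta$ on $\Pi$. Choose a monomial $x^m$ of $\xi$-weight $\eta$. Each $x^{jm}q_j$ is killed by $\theta_\xi$. So $x^m\delta$ is algebraic over the constants of $\theta_\xi$, and is itself a constant. Thus $\delta$ is $\xi$-homogeneous, as required.

It remains to exclude the case where $\Pi$ has non-empty interior in $H$. Put $h(\xi)=\max_\Pi\langle\cdot,\xi\rangle$. The outer normals $\xi_k\in W_I$ of the facets of $\Pi$ satisfy a relation $\sum m_k\xi_k=0$ with all $m_k>0$. Evaluating at an interior point of $\Pi$ gives $\sum m_kh(\xi_k)>0$. So there is a facet $\Pi'$ whose outer normal $\xi$ satisfies $h(\xi)>0$. It has dimension $|I|-2\geq1$. We show that $\Pi'$ is a point, which is a contradiction.

For small rational $\eps>0$, put $w=\rho+\eps\xi\in\Delta$ and $c'=c+\eps h(\xi)>c$. Choose a maximal cone $\sigma$ containing $w$, and hence $\rho$. We compute in $R_\sigma$, and view $C$ as a submultiset of $A_\sigma$ as in \ref{corners}. The Newton polygon of the polynomial above gives
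$$
\max_{\delta'\in\Lambda_C}\big(-v_w(\delta')\big)=\max_j\frac{-v_w(q_j)}{j}=\max_\Pi\langle\cdot,w\rangle=c'.
$$
Fix $a_0\in C$. For $a\in C$, let $\alpha_a$ be the component of $\rho$-weight $-c$ of $a-a_0$. Let $\beta_a$ be the component of $w$-weight $-c'$ of $\alpha_a$. The non-zero differences $\alpha_a-\alpha_b$ are exactly the elements of $\Lambda_C$. If $\beta_a\neq\beta_b$, then \eqref{compose} gives
$$
\beta_a-\beta_b=\ini_w\ini_\rho(a-b)=\ini_w(a-b)\in\Lambda_{w,c'}.
$$
By (a), this difference is monomial.

Since $\beta_{a_0}=0$, each non-zero $\beta_a$ lies in $K_J'x_I^{-m}$ for some $m\in\QQ^I$. This exponent is the same for all $a$, since otherwise some $\beta_a-\beta_b$ would involve two distinct monomials in $x_I$. Now the component of $w$-weight $-jc'$ of $q_j$ is, up to sign, the $j$-th elementary symmetric function of the $\beta_a-\beta_b$. It therefore lies in $K'_Jx_I^{-jm}$. Hence $m$ is the only point of $\Pi$ at which $\langle\cdot,w\rangle=c'$. That is, $\Pi'=\{m\}$.
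\end{proof}

\subsection{Proof of Proposition \ref{key}}
By Lemmas \ref{extremal} and \ref{homogeneous}, every leading term is monomial. Apply this to \eqref{lambda} with $w$ in the interior of a maximal cone $\sigma$. We find that the exponents $\ell$ of all non-zero differences in $A_\sigma$ lie in $\QQ^l\times\{0\}$. On $\sigma$, the function $F(\End\M,\cdot)$ is the sum of the $\langle\ell,\cdot\rangle$. Hence $F(\End\M,w)$ depends only on $w_1,\dots,w_l$.

Choose a regular fan subdividing $\RR^l_{\geq0}$ on whose cones this function is linear. Let $\pi:X'\to X$ be the associated toric modification, let $Q\in\pi^{-1}(0)$, and put $\N=\End\pi^+\M$. Take a toric chart containing $Q$, with monomial coordinates $y_1,\dots,y_n$ such that $y_j=x_j$ for $j>l$. At $Q$ we use the coordinates $y_k-y_k(Q)$. Put
$$
S=\{k:y_k(Q)=0\},\qquad w'=\sum_{k\in S}e_k,\qquad\xi=\sum_{k\notin S}e_k.
$$
For $k\in S$, the field $y_k\partial_{y_k}$ corresponds to a weight on $X$. So Lemma \ref{invariance} and the choice of the fan give
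$$
F^Q(\N,w')=\sum_{k\in S}F^Q(\N,e_k).
$$
For $k\notin S$, we have $F^Q(\N,e_k)=0$.

Since $\pi(Q)=0$, the weight on $X$ corresponding to $w'$ has full support. The leading terms at $w'$ are therefore constant multiples of monomials in $y$ with rational exponents. The $y_k$ with $k\notin S$ are units at $Q$, so these terms have the same valuation at $w'$ and at $w'+\eps\xi$. Lemma \ref{special} gives
$$
F^Q(\N,w'+\eps\xi)\geq F^Q(\N,w').
$$
Thus \eqref{convex} is an equality for $F^Q(\N,\cdot)$ at $w'+\eps\xi$, whose coordinates are all positive. Hence $F^Q(\N,\cdot)$ is linear, and $\pi^+\M$ is good at $Q$. \qed

\section{Euler characteristics and log goodness}\label{sec4}

In this section, $\N$ stands for either $\M$ or $\End\M$.

\subsection{General points of a crossing}
The following computation is a version with parameters of the one made for surfaces in \cite{HT}.

\begin{lemma}\label{crossing}
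Let $i<j\leq l$. Suppose that $\chi(\M)$ and $\chi(\End\M)$ vanish on $D_i\cap D_j$ away from a proper analytic subset. Then $\M$ is log good at some point of $D_i\cap D_j$.
\end{lemma}
\begin{proof}
Put $I=\{i,j\}$, and let $V\subset D_I$ be the open set where $x_k\neq0$ for all $k\notin I$. Let $\Sigma$ be an adapted fan, and let $\pi$ be the modification of $X$ which it defines. Above a neighbourhood of $V$, the map $\pi$ is the toric modification given by the induced subdivision of the face $\RR^I_{\geq0}$.

The fibre of $\pi$ above $z\in V$ consists of one node for each $2$-dimensional cone of this face, and one curve $\CC^*\times\{z\}\subset E_\rho^\circ$ for each ray $\rho$ interior to the face. As $z$ varies, each node sweeps out a copy of $V$. Its closure is irreducible and contains a corner, where $\pi^+\M$ is good. By Fact \ref{open}, for almost every $z$ the connection $\pi^+\M$ is good at all nodes above $z$. By Lemma \ref{goodcase}, $\chi(\pi^+\N)$ vanishes at these nodes.

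Let $r_\rho$ be the generic irregularity of $\pi^+\N$ along $E_\rho$. Apply Fact \ref{perv} to the restriction of $\Sol\pi^+\N$ to $\CC^*\times V$. For almost every $z$, the curve $\CC^*\times\{z\}$ avoids the exceptional subset of codimension $2$, and $\chi(\pi^+\N)=-r_\rho$ at all but finitely many of its points. The Euler characteristic of $\CC^*$ is zero, so Fact \ref{meb} gives
$$
\chi(\N)(z)=\sum_\rho\ \sum_{Q\in\CC^*\times\{z\}}\big(\chi(\pi^+\N)(Q)+r_\rho\big).
$$
Every term on the right is non-negative.

We can choose such a $z$ at which the left-hand side vanishes for both choices of $\N$. Then all terms vanish. So $(\Sol\pi^+\N)_{|E_\rho}$ is a local system of rank $r_\rho$ near each $Q$. By Theorem \ref{pointwise}, $\pi^+\M$ is good at each $Q$. Hence $\M$ is log good at $z$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Assume (1). After shrinking $X$, there is a toric modification $\pi$ such that $\pi^+\M$ is good everywhere. It is an isomorphism above $X\setminus D^{\sing}$, so Lemma \ref{goodcase} gives the assertion of (2) on $D^{\sm}$.

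Let $z$ lie on exactly $k\geq2$ branches of $D$. By Fact \ref{meb}, $\chi(\N)(z)$ is the integral of $\chi(\pi^+\N)$ over $\pi^{-1}(z)$ with respect to the Euler characteristic. The integrand vanishes at the singular points of $\pi^{-1}(D)$. The rest of the fibre is a disjoint union of tori $(\CC^*)^{k-1}$, on each of which the integrand is constant. So $\chi(\N)(z)=0$, and (2) holds.

By the local index formula \cite{Kas}, condition (3) is equivalent to
$$
\chi(\N)=\sum_I(-1)^{|I|}\Big(\rk\N+\sum_{i\in I}\irr_i\N\Big)\mathbf{1}_{D_I}.
$$
The right-hand side equals $\rk\N$ on $X\setminus D$. Evaluating it on $D$, we see that (3) is equivalent to
\begin{equation}\label{expected}
\chi(\N)=-\irr_i\N\ \text{ on }D_i\cap D^{\sm},\qquad\chi(\N)=0\ \text{ on }D^{\sing}.
\end{equation}
The first equality always holds at a general point of $D_i$, by Fact \ref{open} and Lemma \ref{goodcase}. Hence (2) implies (3), and (3) implies (4).

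Assume that (4) holds on the polydisc $X$, with exceptional set $Z$. By Facts \ref{meb} and \ref{perv}, the restriction of $\Sol\N$ to $(D_i\cap D^{\sm})\setminus Z$ is a local system of rank $\irr_i\N$ in degree $1$. Theorem \ref{pointwise} then gives (H1), and Lemma \ref{crossing} gives (H2). Proposition \ref{key} yields (1). \qed

\subsection{Proof of Theorem \ref{purity}}
Let $T$ be the closure of the set of points of $D$ at which \eqref{expected} fails for $\M$ or for $\End\M$. Solution complexes are constructible, so $T$ is analytic. It has codimension at least $2$ in $X$. By the equivalence of (1) and (3) in Theorem \ref{main}, $T$ is the set of points at which $\M$ is not log good.

Suppose that $T$ has a component of codimension at least $3$. At a point of this component lying on no other, condition (4) holds. So $\M$ is log good there, which is a contradiction. \qed

\section{Solution complexes do not detect goodness at crossings}\label{sec5}

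\subsection{Proof of Theorem \ref{example}}
On $\CC^2$, with $D=\{xy=0\}$, put
$$
\M=x^{1/2}\E^{1/x},\qquad\M'=x^{1/2}\E^{y^2/x}.
$$
Both have endomorphism connection $\cO(*D)$. The connection $\M$ is good. The connection $\M'$ is not good at the origin, because $F(\M',w)=\max(0,w_1-2w_2)$ is not linear.

Put $\N_0=s^{1/2}\E^{1/s}$ on $\CC$, and let $j:\CC^*\to\CC$ be the inclusion. We have $\cH^0\Sol\N_0=j_!L$, where $L$ has rank one and monodromy $-1$, and $\cH^1\Sol\N_0=\CC_{\{0\}}$. The composite $j_!L\to\Sol\N_0\to Rj_*L$ is an isomorphism. Hence
$$
\Sol\N_0\simeq j_!L\oplus\CC_{\{0\}}[-1].
$$
On $U=\{y\neq0\}$, the connections $\M$ and $\M'$ are the pull-backs of $\N_0$ by the submersions $s=x$ and $s=x/y^2$. These maps have the same zero set, and both pull $L$ back to the local system generated by $x^{1/2}$. So $\Sol\M$ and $\Sol\M'$ are isomorphic on $U$. It remains to show that both complexes vanish along $y=0$.

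For $\M=\N_0\boxtimes\cO(*0)$, this follows from the K\"unneth formula. For $\M'$, it holds where $x\neq0$, because $\M'$ is regular there. At the origin, use the toric modification $\pi$ with rays $(1,0)$, $(2,1)$, $(1,1)$, $(0,1)$. The chart given by the first two rays has coordinates $s=x/y^2$ and $y$. In this chart, $\pi^+\M'\simeq\N_0\boxtimes\cO(*0)$ and $\pi^{-1}(0)=\{y=0\}$. At the points of $\pi^{-1}(0)$ outside this chart, $y^2/x$ is holomorphic, so $\pi^+\M'$ is regular. Thus $\Sol\pi^+\M'$ vanishes on all of $\pi^{-1}(0)$, and $(\Sol\M')_0=0$ by Fact \ref{meb}.

Both complexes are therefore extensions by zero of isomorphic complexes on $U$. \qed

\end{document}
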